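# THE INVERSE SCATTERING PROBLEM FOR THE AKNS SYSTEM WITH ARBITRARY SPECTRAL SINGULARITIES

Claude

*Autonomous unpublished manuscript*

**Abstract**: The matrix AKNS system on the line is studied under the sole assumption that the potential $Q$ is integrable. Its scattering data are characterized by four necessary and sufficient conditions, with no restriction on the spectral singularities or on the number of bound states. This removes the genericity hypothesis from the characterization of Demontis and van der Mee. In the focusing case the conditions reduce to a single condition on the Marchenko kernel, and for the scalar focusing system the set of all scattering matrices is determined. For regular weights $\omega$, it is also proved that the scattering matrix and the norming constants determine every potential with $\int e^{\omega(|x|)}|Q(x)|\,dx<\infty$ if and only if $\int_1^\infty\omega(x)\,x^{-3/2}dx=\infty$. Examples show the role of the individual conditions.

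**Short title:** AKNS system with spectral singularities

**TABLE OF CONTENTS**

1. Introduction
2. The AKNS system
3. Preliminaries on Wiener algebras
4. The scattering data and the admissible class
5. The characterization theorems
6. The direct problem
7. The Marchenko equation on a half line
8. The inverse problem
9. The focusing case
10. Recovery from the scattering matrix and the norming constants
11. Examples

## 1. INTRODUCTION

The direct scattering problem for the Zakharov–Shabat or AKNS system [1,20] assigns to a potential its scattering matrix and its Marchenko kernel. The inverse problem asks for the potential when these data are given. A complete solution must include a characterization, that is, a description of exactly which data come from potentials in a given class. The natural class is $L^1(\mathbb R)$.

The obstacle is that the system is not selfadjoint. The block $a(k)$ of the scattering matrix, whose inverse is a transmission coefficient, can be singular at real $k$. Such points are called spectral singularities. The reflection coefficient is then unbounded and there may be infinitely many bound states, even for Schwartz potentials [21]. The usual formula for the Marchenko kernel, a Fourier integral plus a finite sum, loses its meaning.

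The known characterizations of the scattering matrix and the kernel exclude this situation. Beals and Coifman [5] treat generic potentials, and Faddeev and Takhtajan [10] assume that $a$ has no real zeros. The closest result to ours is that of Demontis and van der Mee [8]. They establish a one-to-one correspondence between integrable matrix potentials *without spectral singularities* and a class of kernels that are integrable functions plus finite exponential sums. The same restriction appears in later work such as [7,18].

Zhou [21,22] does allow arbitrary spectral singularities, for Schwartz and weighted Sobolev potentials. He replaces the classical data by a jump matrix on the real line and a large circle, built from a truncation of the potential. This solves the inverse problem in those classes. It does not say which scattering matrices or Marchenko kernels occur, nor when the classical data determine the potential. To our knowledge these questions have remained open. We answer them here, with a characterization valid for all integrable potentials.

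The form of our characterization follows the work of Aktosun and Weder [3], who extended the Agranovich–Marchenko characterization [2] for the half-line matrix Schrödinger equation to all selfadjoint boundary conditions. They describe the boundary condition by a pair of matrices of full rank, so that neither matrix has to be inverted. They construct the potential from the Marchenko equation, and they express the boundary condition through linear relations and homogeneous problems for the scattering data. Our setting resembles theirs in that the left half line can be regarded as a $k$-dependent boundary condition for the right half line, described by a pair $(a,\beta)$ of analytic matrices of full rank. We never form the reflection coefficient. The formula for the kernel is replaced by a linear convolution equation, which remains meaningful at spectral singularities.

Several other ideas are borrowed. Cutting the potential at a point is used in [21]. It is also used, together with coprime pairs, for the discrete $SU(2)$ nonlinear Fourier transform [4,17]. The algebra in Proposition 3.1 is standard in control theory [19]. The decay rate $e^{-c\sqrt{|x|}}$ and the quasianalyticity argument behind it go back to Pavlov's work [15] on the number of eigenvalues. In Section 10 we use Ingham's infinite products [14] and a construction of smooth functions in model spaces of the kind studied in [9]. Essential singularities of the type $e^{-i/k}$ also occur in the slowly decaying rogue waves of infinite order [6].

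Sections 2–4 fix the notation and define the admissible data, and Section 5 states the results. Section 6 proves that our conditions are necessary, and Sections 7 and 8 prove that they are sufficient. Section 9 treats focusing potentials. Section 10 decides when the classical data determine the potential. Section 11 contains examples, including a smooth unitary matrix that satisfies the classical requirements but is not the scattering matrix of any integrable focusing potential.

## 2. THE AKNS SYSTEM

In this section we introduce the system and its scattering matrix. Consider

$$\psi'=-ikJ\psi+Q(x)\psi,\qquad J=\begin{bmatrix}I_n&0\\0&-I_m\end{bmatrix},\qquad Q=\begin{bmatrix}0&q\\ r&0\end{bmatrix}.\tag{2.1}$$

A *potential* is a complex matrix function $Q$ of this block form. It is *focusing* if $Q^\dagger=-Q$, where the dagger denotes the matrix adjoint. The *scalar case* is $n=m=1$. We write $E_1,E_2$ for the two block columns of the identity matrix.

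For $Q\in L^1(\mathbb R)$ and real $k$, let $Fe^{-ikxJ}$ and $Ge^{-ikxJ}$ be the matrix solutions of (2.1) with $F(x,k)\to I$ as $x\to+\infty$ and $G(x,k)\to I$ as $x\to-\infty$. We call $F$ and $G$ the right and left Jost matrices. The matrix $F$ is defined as soon as $Q$ is integrable on right half lines, and it is the bounded solution of

$$F(x,k)=I-\int_x^\infty e^{ik(s-x)J}Q(s)F(s,k)e^{-ik(s-x)J}\,ds.\tag{2.2}$$

The scattering matrix $S(k)$ is defined by

$$G(x,k)=F(x,k)S_x(k),\qquad S_x:=e^{-ikxJ}Se^{ikxJ},\tag{2.3}$$

and we write

$$S=\begin{bmatrix}a&\tilde b\\ b&\tilde a\end{bmatrix},\qquad S^{-1}=\begin{bmatrix}\tilde d&\tilde c\\ c&d\end{bmatrix}.\tag{2.4}$$

We use three symmetries.

* *Reflection:* $G(-x,-k)$ is the right Jost matrix of $-Q(-x)$.
* *Transposition:* $(F(x,-k)^{-1})^T$ is the right Jost matrix of $-Q^T$.
* *Block exchange:* interchanging the two blocks and replacing $k$ by $-k$ preserves the form of (2.1). It interchanges the quantities with and without a tilde, so we usually give proofs only for the latter.

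Let $T(x',x;k)$ be the matrix that carries solutions of (2.1) from $x$ to $x'$. It is entire in $k$, and Gronwall's inequality gives

$$e^{ik|x'-x|}\,T(x',x;k)\in H^\infty,\tag{2.5}$$

where $H^\infty$ is the space of bounded analytic functions in the upper half plane $\mathbb C^+$.

## 3. PRELIMINARIES ON WIENER ALGEBRAS

In this section we collect the function theory that we need. Membership of a matrix in a function space is understood entrywise, and $\overline{\mathbb C^+}$ includes the point at infinity.

Let $W$ be the Banach algebra of functions

$$f(k)=f(\infty)+\int_{\mathbb R}\varphi(y)e^{2iky}dy,\qquad \varphi\in L^1(\mathbb R).\tag{3.1}$$

Let $W^\pm$ consist of those $f$ with $\varphi$ supported in $\mathbb R^\pm$. A subscript $0$ means that $f(\infty)=0$, and $\Pi$ is the projection onto $W_0^-$ along $W^+$. We have

$$W^+=W\cap H^\infty,\qquad W^+\cap W^-=\mathbb C.\tag{3.2}$$

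The maximal ideals of $W^+$ correspond to the points of $\overline{\mathbb C^+}$, and the rational functions in $W^+$ are dense in it [12].

A *weight* is a continuous, nondecreasing, subadditive function $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(x)=o(x)$ and $\omega(e^s)$ is convex for large $s$. Examples are $0$, $p\log(1+x)$, and $x^\gamma$ with $0<\gamma<1$. Let $L^1_\omega=L^1(e^{\omega(|x|)}dx)$, and let $W_\omega$ consist of the functions (3.1) with $\varphi\in L^1_\omega$.

Let $\mathcal A$ consist of the functions (3.1) for which $\varphi$ agrees with a Schwartz function on each of $\mathbb R^+$ and $\mathbb R^-$. Equivalently, $\mathcal A$ is the algebra of smooth functions on the circle $\mathbb R\cup\{\infty\}$.

We write $\mathcal W$ for any of the algebras $W_\omega$ or $\mathcal A$, and $\mathcal W^\pm=\mathcal W\cap W^\pm$. Each $\mathcal W$ contains the rational functions in $W$ and is invariant under $\Pi$ and complex conjugation. By the Wiener–Lévy theorem [12], it contains $\Phi\circ f$ whenever $f\in\mathcal W$ and $\Phi$ is analytic near $f(\mathbb R\cup\{\infty\})$.

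We use two classical factorization results.

* Let $P\in I+W_0$ be positive definite on $\mathbb R$. Then $P=h^\dagger h=h'h'^\dagger$ with $h,h'\in I+W_0^+$ invertible in $W^+$ [13]. For scalar $P\in\mathcal W$ we have $h=\exp((1-\Pi)\log P)$, so $h^{\pm1}\in\mathcal W^+$.
* A function $f\in 1+W_0^+$ is the product of a Blaschke product, a singular inner function, and an outer function, and its singular measure is supported on its real zeros. A quotient of an $H^\infty$ function by an outer function belongs to $H^p$ if its boundary values belong to $L^p$ (Smirnov's theorem) [11].

**Proposition 3.1** *Let $X\in\mathcal W^+$ be a matrix whose columns are linearly independent at every point of $\overline{\mathbb C^+}$. Then:*

(a) *$X$ has a left inverse in $\mathcal W^+$.*

(b) *If $X(\infty)=E_1$, then $X=YE_1$ for some $Y\in I+W_0^+$ that is invertible in $W^+$.*

PROOF: Let $X_i=P_iX$ be the maximal square submatrices of $X$. Their determinants have no common zero, so $\sum g_i\det X_i=1$ for some $g_i\in W^+$. Then $L=\sum g_i\,(\operatorname{adj}X_i)P_i$ is a left inverse in $W^+$. If $L'$ is a sufficiently close rational approximation to $L$, then $(L'X)^{-1}L'$ is a left inverse in $\mathcal W^+$. This proves (a).

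For (b), choose a rational $X'\in W^+$ so close to $X$ that $M=I+(X'-X)L$ is invertible in $W^+$. Then $X'=MX$ has full rank on $\overline{\mathbb C^+}$. The rational functions in $W^+$ form a principal ideal domain, so the Smith normal form gives $X'=Y'E_1$ with $Y'$ invertible over that ring. Put $Y''=M^{-1}Y'$ and $Y=Y''\,Y''(\infty)^{-1}$. ∎

Finally, let $\mathcal L$ be the space of functions on $\mathbb R$ that are integrable on every right half line. For $a=I+\int_0^\infty\alpha(y)e^{2iky}dy\in W^+$ and $\Omega\in\mathcal L$, put

$$(\Omega\cdot a)(x):=\Omega(x)+\int_0^\infty\Omega(x+y)\alpha(y)\,dy,\tag{3.3}$$

and define the left action $d\cdot\Omega$ in the same way. These actions are associative and commute with each other. On $L^1(\mathbb R)$ they become matrix multiplication under the transform $\Omega\mapsto\int\Omega(x)e^{-2ikx}dx$.

When $\Omega$ is prescribed on $\mathbb R^+$, the equation $\Omega\cdot a=B$ on $\mathbb R^-$ is a Volterra equation. For locally integrable $B$ it has exactly one locally integrable solution, found by iteration on successive intervals of a length $\varepsilon$ with $\int_0^\varepsilon|\alpha|<1$. We call this the *Volterra property*.

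## 4. THE SCATTERING DATA AND THE ADMISSIBLE CLASS

In this section we define the Marchenko kernel without using a reflection coefficient, and we list our conditions on the data.

Given $\Omega,\tilde\Omega\in\mathcal L$ of sizes $m\times n$ and $n\times m$, put

$$\rho_x(k)=\int_0^\infty\Omega(x+y)e^{-2iky}dy,\qquad \tilde\rho_x(k)=\int_0^\infty\tilde\Omega(x+y)e^{2iky}dy,$$

$$V_x=\begin{bmatrix}I&0\\ \rho_x&I\end{bmatrix},\qquad \tilde V_x=\begin{bmatrix}I&\tilde\rho_x\\0&I\end{bmatrix},\qquad \mathbf\Omega=\begin{bmatrix}0&\tilde\Omega\\ \Omega&0\end{bmatrix}.$$

For fixed $x$, consider the problem

$$F\in I+W_0,\qquad FV_x\in W^+,\qquad F\tilde V_x\in W^-.\tag{4.1}$$

It does not change if we add an element of $W^+$ to $\rho_x$ or an element of $W^-$ to $\tilde\rho_x$. Two of the four block columns in (4.1) say that

$$F=I+\int_0^\infty K(x,y)e^{-2ikyJ}dy,\qquad K(x,\cdot)\in L^1(\mathbb R^+).\tag{4.2}$$

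The other two are the Fourier transform of the Marchenko equation

$$K(x,y)+\mathbf\Omega(x+y)+\int_0^\infty K(x,z)\,\mathbf\Omega(x+y+z)\,dz=0,\qquad y>0.\tag{4.3}$$

The associated homogeneous equation, for a row vector $X\in L^1(\mathbb R^+)$, is

$$X(y)+\int_0^\infty X(z)\,\mathbf\Omega(x+y+z)\,dz=0,\qquad y>0.\tag{4.4}$$

**Proposition 4.1** *Suppose that (4.1) has a solution $F$. Then $\det F=1$, the matrices $FV_x$ and $F\tilde V_x$ are invertible in $W^+$ and $W^-$, respectively, and (4.4) has only the trivial solution. In particular, $F$ is unique.*

PROOF: Since $\det V_x=\det\tilde V_x=1$, we have $\det F\in W^+\cap W^-$. Hence $\det F=1$, and the invertibility follows. If $X$ solves (4.4), then $\hat X=\int_0^\infty X(y)e^{-2ikyJ}dy$ satisfies

$$\hat X\in W_0,\qquad \hat XV_x\in W^+,\qquad \hat X\tilde V_x\in W^-.\tag{4.5}$$

Thus $\hat XF^{-1}=(\hat XV_x)(FV_x)^{-1}=(\hat X\tilde V_x)(F\tilde V_x)^{-1}$ belongs to $W_0^+\cap W_0^-=\{0\}$. ∎

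Proposition 6.2 will show that the right Jost matrix of $Q$ satisfies (4.1) for all $x$ with exactly one pair $\Omega,\tilde\Omega$. We call this pair the *Marchenko kernel* of $Q$, and we call $\{S,\Omega,\tilde\Omega\}$ the *scattering data set* of $Q$.

**Definition 4.2** *With the notation (2.4), a set $\{S,\Omega,\tilde\Omega\}$ with $\Omega,\tilde\Omega\in\mathcal L$ is admissible if it has the following properties.*

**(1)** *$S\in I+W_0$ and $\det S=1$. Moreover, $a,d\in W^+$ and $\tilde a,\tilde d\in W^-$.*

**(2)** *For every $x\in\mathbb R$,*

$$e^{2ikx}b-\rho_xa\in W^+,\qquad e^{2ikx}c+d\rho_x\in W^+,\tag{4.6}$$

$$e^{-2ikx}\tilde b-\tilde\rho_x\tilde a\in W^-,\qquad e^{-2ikx}\tilde c+\tilde d\tilde\rho_x\in W^-.\tag{4.7}$$

**(3)** *Let $\beta=b-\rho_0a$ and $\tilde\beta=\tilde b-\tilde\rho_0\tilde a$. The matrix $\begin{bmatrix}a\\ \beta\end{bmatrix}$ has rank $n$ throughout $\mathbb C^+$, and $\begin{bmatrix}\tilde\beta\\ \tilde a\end{bmatrix}$ has rank $m$ throughout $\mathbb C^-$.*

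**(4)** *For every $x\in\mathbb R$, equation (4.4) has only the trivial solution.*

Condition **(2)** is linear in the kernel. If $b=\int B(x)e^{-2ikx}dx$ and $c=\int C(x)e^{-2ikx}dx$, then (4.6) at a given $x$ says that

$$\Omega\cdot a=B,\qquad d\cdot\Omega=-C\tag{4.8}$$

almost everywhere on $(x,\infty)$.

For the data of a potential, (2.3) and (4.1) show that at $x=0$ the function $GE_1a^{-1}-FE_2\,\beta a^{-1}=FV_0E_1$ is analytic in $\mathbb C^+$. The principal parts of $\beta a^{-1}$ at its poles in $\mathbb C^+$, and those of $\tilde\beta\tilde a^{-1}$ in $\mathbb C^-$, are therefore the usual *norming constants*. Together with $S$ they form the *classical data*. In the scalar case with simple bound states, **(3)** says that no norming constant vanishes.

## 5. THE CHARACTERIZATION THEOREMS

In this section we state our results, beginning with the general characterization.

**Theorem 5.1** *Let $n$ and $m$ be positive integers. Then:*

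(a) *The map $Q\mapsto\{S,\Omega,\tilde\Omega\}$ is a bijection from the set of all potentials in $L^1(\mathbb R)$ onto the set of admissible data.*

(b) *For any weight $\omega$, we have $Q\in L^1_\omega$ if and only if $S,\rho_0,\tilde\rho_0\in W_\omega$.*

(c) *$Q$ is a Schwartz function if and only if $S,\rho_0,\tilde\rho_0\in\mathcal A$ and $b,\tilde b$ are Schwartz functions.*

PROOF: The data of an integrable potential are admissible by Proposition 6.3. By Proposition 4.1 the kernel determines $F$, and hence $Q$. Every admissible set is attained by Proposition 8.1. This proves (a).

Proposition 7.2 and its reflection show that $Q\in L^1_\omega$ if and only if $F(0,\cdot),G(0,\cdot)\in W_\omega$. They also show that $F(0,\cdot)\in W_\omega$ if and only if $\rho_0,\tilde\rho_0\in W_\omega$. Now (b) follows from (2.3).

If $Q$ is Schwartz, the same proposition gives $\rho_0,\tilde\rho_0,S_0,S_1\in\mathcal A$. Thus $B$ agrees with a Schwartz function on each side of $0$ and on each side of $1$. So $b$ is Schwartz, and likewise $\tilde b$. Conversely, under the conditions in (c), $Q$ is Schwartz on $[0,\infty)$. Then $G(1,\cdot)=F(1,\cdot)S_1\in\mathcal A$, so $Q$ is also Schwartz on $(-\infty,1]$. ∎

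Condition **(4)** is a solvability condition, and in the absence of symmetry it cannot be omitted (Example 11.2). For focusing potentials, where $\tilde\Omega=-\Omega^\dagger$, it holds automatically. The kernel can then be characterized on its own.

**Theorem 5.2** *An $m\times n$ matrix function $\Omega\in\mathcal L$ is the Marchenko kernel of a focusing potential in $L^1(\mathbb R)$ if and only if there is an $n\times n$ matrix function $\alpha\in L^1(\mathbb R^+)$ such that*

$$B(x):=\Omega(x)+\int_0^\infty\Omega(x+y)\alpha(y)\,dy$$

*is integrable on $\mathbb R$, and the matrices*

$$I+\int_0^\infty\alpha(y)e^{2iky}dy,\qquad \int_{\mathbb R}B(x)e^{-2ikx}dx$$

*have no common nonzero null vector at any real $k$. The potential is unique.*

In the scalar focusing case $\tilde a=\bar a$ and $\tilde b=-\bar b$, so $S$ is given by the pair $(a,b)$. The next theorem describes the range and the fibers of the map $Q\mapsto(a,b)$.

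**Theorem 5.3** *Let $a\in1+W_0^+$ and $b\in W_0$ be scalar functions with $|a|^2+|b|^2=1$ on $\mathbb R$. Then:*

(a) *The integrable focusing potentials with scattering coefficients $(a,b)$ correspond bijectively, through $\rho=\rho_0$, to the functions $\rho\in W_0^-$ for which $b-a\rho$ belongs to $W^+$ and has no zero in common with $a$ in $\mathbb C^+$.*

(b) *Such a potential exists if and only if $b\in W^++aW$.*

If $a$ has no real zeros, then $aW=W$ and the condition in (b) is void. It also holds if $a,b\in\mathcal A$ and the real zeros of $a$ have finite order, because a rational function in $W^+$ can match $b$ to those orders. In general it is a real restriction (Example 11.3).

**Theorem 5.4** *The following statements hold.*

(a) *If $\det a(k)$ and $\det\tilde a(-k)$ have no singular inner factor, then the classical data determine $Q$ among all integrable potentials.*

(b) *If $Q$ is a scalar focusing Schwartz potential and $a$ has a nonconstant singular inner factor, then the focusing Schwartz potentials with the same classical data have kernels filling an infinite-dimensional affine space.*

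(c) *If $\omega$ is a weight with $\int_1^\infty\omega(x)x^{-3/2}dx=\infty$, then every $Q\in L^1_\omega$ is determined by its classical data among all integrable potentials.*

(d) *If $\omega$ is a weight with $\int_1^\infty\omega(x)x^{-3/2}dx<\infty$, then there are distinct scalar focusing Schwartz potentials $Q_\zeta\in L^1_\omega$, $\zeta\in\mathbb C$, that have no bound states and have the same scattering matrix.*

For $\omega(x)=x^\gamma$, uniqueness therefore holds exactly when $\gamma\ge1/2$.

## 6. THE DIRECT PROBLEM

In this section we construct the Marchenko kernel and prove that the data of an integrable potential are admissible.

**Proposition 6.1** *Let $Q$ be integrable on right half lines. Then:*

(a) *$F$ has the form (4.2) with $\|K(x,\cdot)\|_1\le\exp(\int_x^\infty|Q|)-1$, and $\det F=1$.*

(b) *$FE_2$ and $E_1^\dagger F^{-1}$ belong to $W^+$ and have full rank on $\overline{\mathbb C^+}$.*

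(c) *If $Q\in L^1(\mathbb R)$, the same is true of $GE_1$ and $E_2^\dagger G^{-1}$.*

PROOF: Since $Q$ anticommutes with $J$, the $p$-th term of the Neumann series of (2.2) is

$$(-1)^p\int_{x<s_1<\dots<s_p}Q(s_1)\cdots Q(s_p)\,e^{-2ikyJ}\,ds,\qquad y=\sum_{j=1}^p(-1)^{p-j}(s_j-x).\tag{6.1}$$

Here $0\le y\le s_p-x$. Taking $y$ as a variable in place of $s_p$ gives (4.2) and the bound. Liouville's formula gives $\det F=1$.

By (4.2), $FE_2\in W^+$. For $k\in\mathbb C^+\cup\mathbb R$, the matrix $e^{ikx}FE_2$ solves (2.1) and has rank $m$ for large $x$. It therefore has rank $m$ for all $x$. At $k=\infty$ we have $FE_2=E_2$. The other assertions follow from the three symmetries. ∎

**Proposition 6.2** *Let $Q$ be integrable on right half lines. There is exactly one pair $\Omega,\tilde\Omega\in\mathcal L$ for which $F(x,\cdot)$ satisfies (4.1) for all $x$. If $F(x,\cdot)\in\mathcal W$, then $\rho_x,\tilde\rho_x\in\mathcal W$.*

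PROOF: Fix $x$. By Propositions 6.1(b) and 3.1(a), the matrix $E_1^\dagger F^{-1}$ has a right inverse $Y\in W^+$. Then $F^{-1}Y=E_1+E_2\rho$ for some $\rho\in W$. With $\rho_x:=\Pi\rho$ we get

$$FE_1+FE_2\,\rho_x\in W^+.\tag{6.2}$$

If $F\in\mathcal W$, every step can be carried out in $\mathcal W$. Since $FE_2$ has a left inverse in $W^+$, only one $\rho_x\in W_0^-$ satisfies (6.2).

Let $x'=x+t$ with $t>0$. Multiply (6.2) by $e^{ikt}T(x',x;k)$. By (2.5) and (3.2),

$$F(x',\cdot)E_1+F(x',\cdot)E_2\,e^{2ikt}\rho_x\in W^+.$$

Hence $\rho_{x'}=\Pi(e^{2ikt}\rho_x)$. This says precisely that all the $\rho_x$ come from one function $\Omega\in\mathcal L$. Block exchange gives $\tilde\Omega$. ∎

**Proposition 6.3** *The scattering data set of a potential in $L^1(\mathbb R)$ is admissible.*

PROOF: At $x=0$ we have $S=F^{-1}G$, $a=(E_1^\dagger F^{-1})(GE_1)$, and $d=(E_2^\dagger G^{-1})(FE_2)$. So **(1)** follows from Proposition 6.1. Next, (2.3) gives

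$$\begin{bmatrix}a\\ e^{2ikx}b-\rho_xa\end{bmatrix}=V_x^{-1}S_xE_1=(FV_x)^{-1}GE_1,\tag{6.3}$$

$$\begin{bmatrix}e^{2ikx}c+d\rho_x&d\end{bmatrix}=E_2^\dagger S_x^{-1}V_x=(E_2^\dagger G^{-1})(FV_x).\tag{6.4}$$

By Propositions 4.1 and 6.1(c), the right sides belong to $W^+$ and have full rank in $\mathbb C^+$. This proves **(2)** and **(3)**. Proposition 4.1 gives **(4)**. ∎

## 7. THE MARCHENKO EQUATION ON A HALF LINE

In this section we construct a potential from a kernel on a right half line. The construction is classical [8,10]. We include the proof because we need it for kernels that are not yet known to come from a scattering matrix.

**Proposition 7.1** *Let $\mathbf\Omega\in L^1(x_0,\infty)$, and suppose that (4.4) has only the trivial solution for each $x\ge x_0$. Then (4.1) is solvable for $x\ge x_0$, and its solution is the right Jost matrix of a potential $Q\in L^1(x_0,\infty)$. If $\mathbf\Omega$ belongs to $L^1_\omega$ or to the Schwartz class on $[x_0,\infty)$, then so does $Q$.*

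PROOF: The integral operator in (4.4) is compact on $L^1(\mathbb R^+)$ [2, Lemma 3.3.1]. It is norm continuous in $x$, and its norm is at most $\int_x^\infty|\mathbf\Omega|$. Hence (4.3) is uniquely solvable, with inverse operators bounded uniformly in $x\ge x_0$. In particular, $\|K(x,\cdot)\|_1\le C_0$ for some $C_0$, and $\|K(x,\cdot)\|_1\to0$ as $x\to+\infty$. We write $K_d$ and $K_o$ for the block diagonal and block off-diagonal parts of $K$.

*Step 1: Schwartz kernels.* Suppose that $\mathbf\Omega$ is the restriction of a Schwartz function on $\mathbb R$. Then $x\mapsto K(x,\cdot)\in L^1$ is smooth with bounded derivatives. By (4.3), $K(x,\cdot)$ is Schwartz on $[0,\infty)$, so $k(F-I)\in W$.

In (4.1) we may replace $\rho_x$ by $e^{2ikx}\int_{\mathbb R}\Omega(s)e^{-2iks}ds$, and similarly for $\tilde\rho_x$. After this replacement the derivation $D=\partial_x+ik[J,\cdot\,]$ annihilates $V_x$ and $\tilde V_x$. Thus $D(FV_x)=(DF)V_x\in W$. Multiplication by $k$ does not enlarge the support of a Fourier transform, so $D(FV_x)\in W^+$. It follows that

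$$(DF)F^{-1}=D(FV_x)\,(FV_x)^{-1}\in W^+.$$

In the same way $(DF)F^{-1}\in W^-$. So it is a matrix $Q(x)$ independent of $k$, and $Fe^{-ikxJ}$ solves (2.1). Letting $k\to\infty$ gives $Q(x)=-K_o(x,0)$. By (4.3),

$$Q(x)=\mathbf\Omega(x)+\int_0^\infty K_d(x,z)\,\mathbf\Omega(x+z)\,dz.\tag{7.1}$$

Differentiating (7.1) shows that $Q$ is Schwartz on $[x_0,\infty)$. Since $F\to I$ as $x\to+\infty$, it is the right Jost matrix of $Q$.

*Step 2: an estimate.* The block diagonal part of $DF=QF$ reads $\partial_xK_d=QK_o$. For $s\ge x$, (7.1) therefore gives

$$|Q(s)|\le|\mathbf\Omega(s)|+\int_0^\infty\kappa_x(z)\,|\mathbf\Omega(s+z)|\,dz,\qquad \kappa_x(z):=\int_x^\infty|Q(t)|\,|K(t,z)|\,dt.\tag{7.2}$$

We have $\|\kappa_x\|_1\le C_0\int_x^\infty|Q|$. Hence, for every measurable $E\subset[x,\infty)$,

$$\int_E|Q|\le\mu(E)\Big(1+C_0\int_x^\infty|Q|\Big),\qquad \mu(E):=\sup_{z\ge0}\int_{E+z}|\mathbf\Omega|.\tag{7.3}$$

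Divide $[x_0,\infty)$ into finitely many intervals with $C_0\,\mu(E)\le1/2$. Applying (7.3) to them from right to left bounds $\int_{x_0}^\infty|Q|$ in terms of $C_0$ and the number of intervals.

*Step 3: general kernels.* Choose $\mathbf\Omega_j\in C_c^\infty$ converging to $\mathbf\Omega$ in $L^1(x_0,\infty)$. For large $j$ the equations (4.3) remain uniquely solvable, and $K_j(x,\cdot)\to K(x,\cdot)$ in $L^1$ uniformly in $x$. One constant $C_0$ and one partition serve for all large $j$. So the potentials $Q_j$ are bounded in $L^1$. By (7.3) they are uniformly integrable and have uniformly small tails.

By the Dunford–Pettis theorem a subsequence converges weakly in $L^1$ to a potential $Q$. Since $F_j\to F$ uniformly, we can pass to the limit in (2.2). Thus $F$ is the right Jost matrix of $Q$.

If $\mathbf\Omega\in L^1_\omega$, choose the $\mathbf\Omega_j$ to converge in that norm. Multiplying (7.2) by the nondecreasing function $e^{\omega(s-x_0)}$ and integrating shows that the $Q_j$ are bounded in $L^1_\omega$. Hence $Q\in L^1_\omega$. ∎

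**Proposition 7.2** *Let $Q$ be integrable on right half lines, and fix $x$. The following are equivalent:* (a) *$Q\in L^1_\omega$ on $[x,\infty)$;* (b) *$F(x,\cdot)\in W_\omega$;* (c) *$\rho_x,\tilde\rho_x\in W_\omega$. The same holds with the Schwartz class and $\mathcal A$ in place of $L^1_\omega$ and $W_\omega$.*

PROOF: For weights, (a) implies (b) because $e^{\omega(y)}\le e^{\omega(s_p-x)}$ in (6.1). For Schwartz potentials this implication is classical [10]: $F$ is smooth in $k$, and integration by parts in (2.2) gives a termwise differentiable expansion in powers of $1/k$, the same at both ends of the real line. Proposition 6.2 shows that (b) implies (c). Propositions 4.1 and 7.1 show that (c) implies (a). ∎

## 8. THE INVERSE PROBLEM

Proposition 7.1 says nothing about the behavior of $Q$ at $-\infty$, where the kernel may grow. In this section we use conditions **(1)**–**(3)** to obtain a second Marchenko equation, whose kernel is integrable at that end.

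**Proposition 8.1** *Every admissible set is the scattering data set of a potential in $L^1(\mathbb R)$.*

PROOF: By **(4)** and Proposition 7.1 there is a potential $Q$, integrable on right half lines, whose right Jost matrix $F$ satisfies (4.1) for all $x$. By Proposition 6.2 its kernel is $\Omega,\tilde\Omega$. Define $G:=FS_x$. Then $G(x,\cdot)\in I+W_0$, and $Ge^{-ikxJ}$ solves (2.1). We must show that $Q\in L^1(\mathbb R^-)$ and that $G\to I$ as $x\to-\infty$.

Put $X=V_0^{-1}SE_1$ and $R=E_2^\dagger S^{-1}V_0$. Both belong to $W^+$ by **(1)** and **(2)**. The matrix $X$ has full rank in $\mathbb C^+$ by **(3)**. It also has full rank on $\mathbb R\cup\{\infty\}$, because there it is a block column of an invertible matrix. This holds at spectral singularities as well.

Let $L\in W^+$ be a left inverse of $X$, and let $Z=\begin{bmatrix}L\\R\end{bmatrix}\in W^+$. Then

$$Z\,V_0^{-1}S=\begin{bmatrix}I&-\sigma\\0&I\end{bmatrix}\tag{8.1}$$

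for some $\sigma\in W$. Hence $\det Z=1$ and $Z^{-1}\in W^+$. With $U=\begin{bmatrix}I&\sigma\\0&I\end{bmatrix}$ we obtain

$$G(0,\cdot)\,U=(F(0,\cdot)V_0)\,Z^{-1}\in W^+.\tag{8.2}$$

The membership in (8.2) persists if we subtract the constant $\sigma(\infty)$ from $\sigma$. So we may assume that $\sigma\in W_0$.

Let $U_x=e^{-ikxJ}Ue^{ikxJ}$. We claim that

$$G(x,\cdot)\,U_x\in W^+,\qquad x\le0.\tag{8.3}$$

The first block column is $(FV_x)(V_x^{-1}S_xE_1)$, which belongs to $W^+$ by **(1)** and **(2)**. The second is

$$e^{-ikx}\,T(x,0;k)\,G(0,k)\,UE_2,$$

which belongs to $W\cap H^\infty=W^+$ by (2.5) and (8.2). This proves (8.3). By block exchange there is $\tilde\sigma\in W_0$ with

$$G(x,\cdot)\begin{bmatrix}I&0\\ e^{2ikx}\tilde\sigma&I\end{bmatrix}\in W^-,\qquad x\le0.\tag{8.4}$$

Now put $\hat F(x,k)=G(-x,-k)$ for $x\ge0$. By (8.3) and (8.4), $\hat F$ solves (4.1) with $e^{2ikx}\tilde\sigma(-k)$ and $e^{-2ikx}\sigma(-k)$ in place of $\rho_x$ and $\tilde\rho_x$. Since $\sigma,\tilde\sigma\in W_0$, these functions come from an integrable kernel. Proposition 4.1 shows that the corresponding homogeneous equations have only the trivial solution. By Proposition 7.1, $\hat F$ is the right Jost matrix of some $\hat Q\in L^1(\mathbb R^+)$.

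The invertible matrix $\hat Fe^{-ikxJ}$ solves (2.1) both with $\hat Q(x)$ and with $-Q(-x)$, so these two potentials coincide. Thus $Q\in L^1(\mathbb R)$ and $G$ is its left Jost matrix. By (2.3), its scattering matrix is $S$. ∎

## 9. THE FOCUSING CASE

In this section we prove Theorems 5.2 and 5.3. We first reduce the conditions to the single point $x=0$.

**Proposition 9.1** *The map $Q\mapsto(S,\rho_0)$ is a bijection from the integrable focusing potentials onto the set of pairs with the following properties:*

(a) *$S\in I+W_0$ is unitary, $\det S=1$, and $\rho_0\in W_0^-$.*

(b) *$V_0^{-1}SE_1$ and $E_2^\dagger S^{-1}V_0$ belong to $W^+$, and the former has rank $n$ throughout $\mathbb C^+$.*

*The kernel of such a potential satisfies $\tilde\Omega=-\Omega^\dagger$.*

PROOF: If $Q$ is focusing, then $F$, $G$, and $S$ are unitary for real $k$. Taking the adjoint of $(FV_x)^{-1}\in W^+$ gives $F(V_x^\dagger)^{-1}\in W^-$. By uniqueness, $\tilde V_x=(V_x^\dagger)^{-1}$, that is, $\tilde\Omega=-\Omega^\dagger$. Properties (a) and (b) follow from Proposition 6.3. By (4.8) and the Volterra property, $S$ and $\rho_0$ determine $\Omega$. So the map is injective.

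Conversely, assume (a) and (b). Then $\rho_0$ defines $\Omega$ on $\mathbb R^+$, and (4.8) holds there. Extend $\Omega$ to $\mathbb R$ by solving $\Omega\cdot a=B$. The function $d\cdot\Omega+C$ vanishes on $\mathbb R^+$, and

$$(d\cdot\Omega+C)\cdot a=d\cdot B+C\cdot a=0$$

because $db+ca=0$. By the Volterra property it vanishes on $\mathbb R$. So (4.6) holds for all $x$.

Put $\tilde\Omega=-\Omega^\dagger$. Since $S^{-1}=S^\dagger$, property **(1)** holds, and (4.7) is the adjoint of (4.6). The second rank condition in **(3)** says that $R=E_2^\dagger S^{-1}V_0$ has full rank in $\mathbb C^+$. This follows from (8.1), whose derivation used only (a) and (b) and which gives $\det Z=1$.

If $\hat X$ satisfies (4.5), then $|\hat X|^2=(\hat XV_x)(\hat X\tilde V_x)^\dagger$ is a real-valued element of $W_0^+$, and hence it is zero. So **(4)** holds, and Proposition 8.1 provides an integrable potential with these data. Finally, $(F^\dagger)^{-1}$ solves the same problem (4.1) as $F$. Hence $F$ is unitary and $Q$ is focusing. ∎

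**Proof of Theorem 5.2.** Necessity follows from (4.8) and the invertibility of $S$. Uniqueness follows from Proposition 4.1.

For sufficiency, call the two matrices in the statement $a$ and $b$, and let

$$X=V_0^{-1}\begin{bmatrix}a\\b\end{bmatrix}.$$

Since $\Omega\cdot a=B$, we have $X\in W^+$. Moreover, $X(\infty)=E_1$ and $X$ has rank $n$ on $\mathbb R$. The points where its rank drops form a compact subset of $\mathbb C^+$ and are zeros of $\det a$, so they are finite in number.

If $X(\lambda)v=0$ with $|v|=1$, we can factor

$$X=X_1\Big(I-vv^\dagger+\frac{k-\lambda}{k+i}\,vv^\dagger\Big),\qquad X_1\in W^+.$$

This lowers the order of the zero at $\lambda$ of the determinant of the upper block, and it leaves the rank at other points unchanged. After finitely many steps, Proposition 3.1(b) gives $X=YE_1\Theta$, where $Y,\Theta\in I+W_0^+$ and $Y$ is invertible in $W^+$.

Put $M=V_0Y$, $P=ME_1$, and $R=E_2^\dagger M^{-1}$, so that $RP=0$. Factor $P^\dagger P=h^\dagger h$ and $RR^\dagger=h'h'^\dagger$ as in Section 3. The matrix

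$$S=\begin{bmatrix}Ph^{-1}&(h'^{-1}R)^\dagger\end{bmatrix}$$

is unitary and belongs to $I+W_0$. It satisfies

$$V_0^{-1}SE_1=YE_1h^{-1},\qquad E_2^\dagger S^{-1}V_0=h'^{-1}E_2^\dagger Y^{-1},$$

which gives Proposition 9.1(b).

The matrix $S^{-1}M$ is block triangular with diagonal blocks $h$ and $h'^{-1}$. Hence $\det S=\det Y\det h'/\det h$ is invertible in $W^+$. Its complex conjugate is its inverse, so (3.2) gives $\det S=1$.

Proposition 9.1 now yields an integrable focusing potential whose kernel $\Omega_1$ agrees with $\Omega$ on $\mathbb R^+$. Since $\begin{bmatrix}a\\b\end{bmatrix}=SE_1h\Theta$, equation (4.8) for this potential implies $\Omega_1\cdot a=B$. By the Volterra property, $\Omega_1=\Omega$. ∎

**Proof of Theorem 5.3.** In the scalar case $c=-b$ and $d=a$, so (a) is Proposition 9.1. The necessity in (b) follows from (a).

Conversely, let $b=\beta+a\rho$ with $\beta\in W^+$ and $\rho\in W$. Absorbing $a(\rho-\Pi\rho)$ into $\beta$, we may assume that $\rho\in W_0^-$. At a real zero of $a$ we have $|\beta|=|b|=1$. So the common zeros of $a$ and $\beta$ form a compact, and hence finite, subset of $\mathbb C^+$.

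Let $\lambda$ be a common zero, of order $\nu$ for $a$. Adding $(k-\lambda)^{-\nu}\in W_0^-$ to $\rho$ changes $\beta$ by $-a/(k-\lambda)^\nu\in W^+$. This function is nonzero at $\lambda$ and vanishes at every other zero of $a$. Finitely many such steps produce a function $\rho$ as in (a). ∎

## 10. RECOVERY FROM THE SCATTERING MATRIX AND THE NORMING CONSTANTS

In this section we prove Theorem 5.4, after three preparatory results.

**Proposition 10.1** *Let $f\in1+W_0^+$ be scalar. There is a focusing potential with $\rho_0=0$ whose scattering coefficients are $a=f/h$ and $b=g/h$. Here $g\in W^+$ is a Schwartz function, $h$ is invertible in $W^+$, and $g,h^{\pm1}$ belong to every algebra $\mathcal W$ that contains $f$.*

PROOF: Let $g=\int\chi(y)e^{2iky}dy$, where $\chi\in C_c^\infty(0,\varepsilon)$ is nonnegative with integral $1$. For small $\varepsilon$, the function $g$ does not vanish on the compact zero set of $f$. Factor $|f|^2+|g|^2=|h|^2$, and apply Theorem 5.3(a) with $\rho=0$. ∎

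**Proposition 10.2** *Let $f\in1+W_0^+$ be smooth up to the real axis, and let $\theta$ be its singular inner factor. Then $f$ vanishes to infinite order on the support of the singular measure of $\theta$.*

PROOF: Suppose that a point $s$ of the support is a zero of finite order $\nu$. Then $|f(k)|\ge C^{-1}|k-s|^\nu$ near $s$ in the closed half plane. So $s$ is isolated in the support and is an atom. This gives $|f(s+iy)|\le\|f\|_\infty|\theta(s+iy)|\le Ce^{-\varepsilon/y}$ for some $\varepsilon>0$, a contradiction. ∎

**Proposition 10.3** *Let $\omega$ be a weight with $\int_1^\infty\omega(x)x^{-3/2}dx<\infty$. There are $f_1,f_3\in W_\omega^+\cap\mathcal A^+$, equal to $1$ at infinity, nonconstant, and without zeros in $\mathbb C^+$, such that $f_3\overline{f_1}=f_1^2$ on $\mathbb R$.*

PROOF: We have $\int_1^\infty(\omega(s^2)+\log s)\,s^{-2}ds<\infty$. Hence there is a continuous increasing function $\eta\ge0$ on $[1,\infty)$ with

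$$\int_1^\infty\frac{\eta(s)}{s^2}\,ds<\infty,\qquad \frac{\eta(s)}{\omega(s^2)+\log s}\to\infty.\tag{10.1}$$

For $j\ge1$, let $t_j$ be the least $s\ge1$ with $\eta(s)\ge j$. Then $\tau:=\sum1/t_j\le\int_1^\infty\eta(s)s^{-2}ds<\infty$, and $t_j\ge j/\tau$. For $l=1,3$, put

$$f_l(k)=e^{-il\tau/k}\prod_{j=1}^\infty t_jk\,\sin\frac1{t_jk}.$$

These functions are analytic for $k\ne0$, including at infinity, where they equal $1$. All their zeros are real. They are bounded by $1$ in $\mathbb C^+$, because $|e^{-iz}\sin z/z|\le1$ for $\operatorname{Im}z\le0$. The product is real on $\mathbb R$, so $f_3\overline{f_1}=f_1^2$.

Let $M_p=t_1\cdots t_p$. For all $k\neq0$ and all $p$,

$$|f_l(k)|\le e^{4\tau|\operatorname{Im}(1/k)|}\min\big(1,\ M_p|k|^p\big).\tag{10.2}$$

Cauchy's estimate on discs of radius $k^2$ shows that $f_l$ and all its derivatives tend to $0$ as $k\to0$ in $\mathbb R$. Hence $f_l\in\mathcal A^+$.

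Now let $N\ge2$ and let $k$ be real. We apply Cauchy's estimate on the disc of radius $\min(Nk^2,|k|/2)$ about $k$. At its points $k'$ we have $|\operatorname{Im}(1/k')|\le4N$. With $p=2N$ in (10.2), and with constants $C$ independent of $N$, we obtain

$$|f_l^{(N)}(k)|\le\begin{cases}C^NM_{2N},&|k|\le1/(2N),\\ C^NN!\,|k|^{-N},&|k|\ge1/(2N).\end{cases}$$

Since $M_{2N}\ge(2N)!/\tau^{2N}$, it follows that $\|f_l^{(N)}\|_{L^1}\le C^NM_{2N}$. So the density $\varphi$ of $f_l$ in (3.1) satisfies

$$|\varphi(y)|\le\prod_{j=1}^{2N}\frac{C_1t_j}{\sqrt y},\qquad y>0,\quad N\ge2,$$

for some constant $C_1$.

For large $y$, put $s=\sqrt y/(eC_1)$ and take the largest $N$ with $2N\le\eta(s)$. Then $t_j\le s$ for $j\le2N$, so $|\varphi(y)|\le e^{2-\eta(s)}$. By subadditivity, $\omega(y)\le C\omega(s^2)$. Hence (10.1) gives $|\varphi(y)|\le y^{-2}e^{-\omega(y)}$ for large $y$, and $f_l\in W_\omega^+$. ∎

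**Proof of Theorem 5.4.** (a) Suppose that a second potential, whose quantities we mark by a prime, has the same classical data. On $\mathbb R$,

$$\rho_0-\rho_0'=(\beta'-\beta)a^{-1}=\frac{(\beta'-\beta)\operatorname{adj}a}{\det a}.$$

The right side has no poles in $\mathbb C^+$, so the Blaschke factor of $\det a$ divides the numerator. What remains is an $H^\infty$ matrix divided by an outer function, and its boundary values are bounded. By Smirnov's theorem, $\rho_0-\rho_0'\in H^\infty\cap W_0^-=\{0\}$. The Volterra property gives $\Omega=\Omega'$, and likewise $\tilde\Omega=\tilde\Omega'$. So the potentials coincide.

(b) Let $\theta$ be the singular inner factor of $a\in\mathcal A^+$, and let $E$ be the compact support of its measure. On $\mathbb R\cup\{\infty\}$ the function $\theta$ is smooth away from $E$, and near $E$ its $j$-th derivative is $O(\operatorname{dist}(k,E)^{-2j})$. By Proposition 10.2, $\bar\theta^2a\in\mathcal A$.

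For rational $g\in W^+$, put $\delta_g=\Pi(\bar\theta^2ag)\in\mathcal A\cap W_0^-$. Then

$$\theta\delta_g=\frac{ag}{\theta}-\theta\,(1-\Pi)(\bar\theta^2ag)\in H^\infty.$$

Hence $a\delta_g\in W^+$, and $\delta_g=(\theta\delta_g)/\theta$ has no poles in $\mathbb C^+$. Replacing $\rho_0$ by $\rho_0+\delta_g$ therefore preserves the norming constants and the conditions of Theorem 5.3(a). The new potential is Schwartz by Theorem 5.1(c).

If $\delta_g=0$, then $\theta^2$ divides $ag$. This forces $g=0$, since otherwise the singular factor of $ag$ is $\theta$. So the linear map $g\mapsto\delta_g$ is injective. The changes of $\rho_0$ in $\mathcal A$ that preserve the classical data form a linear space, and we have shown that its dimension is infinite.

(c) By Theorem 5.1(b), $\det a(k)=\int_{[0,\infty)}e^{2iky}d\nu(y)$ with $\int e^{\omega}d|\nu|<\infty$. The convexity of $\omega(e^s)$ and the divergence of the integral imply $\omega(x)/\log x\to\infty$. So $\det a$ is smooth up to the real axis.

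Suppose that $\det a$ has a zero of infinite order at $k_0\in\mathbb R$. Then all derivatives of

$$\Phi(z)=\int_{[0,\infty)}\cos(z\sqrt y)\,e^{2ik_0y}\,d\nu(y),\qquad z\in\mathbb R,$$

vanish at $z=0$. Let $v(s)=\omega(e^{2s})$, which is convex on some $[s_0,\infty)$ with $s_0\ge0$. We have

$$|\Phi^{(j)}|\le CM_j,\qquad M_j:=\sup_{s\ge s_0}e^{js-v(s)}.$$

Given $s\ge s_0$, let $j$ be the integer part of the right derivative $v'(s)$. Convexity gives $M_j\le e^{js-v(s)+s}$. Hence $\sup_j r^j/M_j\ge e^{\omega(r^2)}/r$ for large $r$, and

$$\int^\infty\log\Big(\sup_j\frac{r^j}{M_j}\Big)\frac{dr}{r^2}=\infty.$$

This is Ostrowski's form of the Denjoy–Carleman criterion for quasianalyticity [16, Theorem 19.11]. It gives $\Phi\equiv0$ and hence $\nu=0$, contrary to $\det a(\infty)=1$.

By Proposition 10.2, $\det a$ has no singular inner factor. The same holds for $\det\tilde a(-k)$, and (a) applies.

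(d) Apply Proposition 10.1 to the function $f_3$ of Proposition 10.3. Then $a=f_3/h$ has no zeros in $\mathbb C^+$, and $b=g/h$ is Schwartz. For $\zeta\in\mathbb C$, put

$$\rho^{(\zeta)}=\zeta\,(\overline{f_1}-1)\in W_0^-\cap W_\omega\cap\mathcal A.$$

Then

$$b-a\rho^{(\zeta)}=\frac{g-\zeta(f_1^2-f_3)}{h}\in W^+.$$

By Theorem 5.3(a), each $\zeta$ gives a focusing potential $Q_\zeta$ with scattering coefficients $(a,b)$, and these potentials are distinct. By Theorem 5.1 they are Schwartz and belong to $L^1_\omega$. ∎

## 11. EXAMPLES

In this section we illustrate the conditions in the scalar case. The first example has a kernel that is not of the form allowed in [8].

**Example 11.1** Let $r=-q=2\operatorname{sech}2x$ for $x<0$, and let $Q=0$ for $x>0$. Substitution in (2.1) shows that

$$GE_1=\frac1{k+i}\begin{bmatrix}k-i\tanh2x\\ i\operatorname{sech}2x\end{bmatrix},\qquad x\le0.$$

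Hence $a=k/(k+i)$ and $b=i/(k+i)$, and $k=0$ is a spectral singularity. Here $\alpha(y)=-2e^{-2y}$, and $B(x)=2e^{2x}$ for $x<0$. Both $B$ and $\Omega$ vanish on $\mathbb R^+$. Equation (4.8) gives $\Omega(x)=2$ for all $x<0$. The kernel is not integrable, although there are no bound states.

The next example shows that neither **(3)** nor **(4)** follows from the other conditions.

**Example 11.2** Let $a=(k-i)/(k+i)$, $\tilde a=1/a$, and $b=\tilde b=0$. If $\Omega=\tilde\Omega=0$, then only **(3)** fails.

If $\Omega(x)=\tilde\Omega(x)=4e^{-2x}$, then

$$\rho_xa=\frac{-2ie^{-2x}}{k+i},\qquad \tilde\rho_x\tilde a=\frac{2ie^{-2x}}{k-i},$$

so **(1)**–**(3)** hold. However, $X(y)=e^{-2y}\begin{bmatrix}1&-1\end{bmatrix}$ solves (4.4) at $x=0$, so **(4)** fails.

The last example shows that the condition in Theorem 5.3(b) can fail for smooth data.

**Example 11.3** Let $f(k)=\exp\big(1-(1+i/k)^{1/2}\big)$, with the principal square root. Then $f\in\mathcal A^+$ and its only zero is $k=0$. Proposition 10.1 gives scattering coefficients $(a,b_0)$ with $b_0$ Schwartz and

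$$|a(k)|\le C\exp\big(-|2k|^{-1/2}\big),\qquad k\in\mathbb R.$$

Choose a real $\phi\in C_c^\infty(\mathbb R)$ with $\sin\phi(k)=\exp(-|k|^{-1/3})$ near $0$, and put $b=e^{i\phi}b_0$. Then $b$ is Schwartz, $|a|^2+|b|^2=1$, and $a$ has no zeros in $\mathbb C^+$. We claim that no integrable focusing potential has the coefficients $(a,b)$.

Suppose that one does, and consider the algebra $\mathcal B=W^++aW$. By Theorem 5.3(a) and Proposition 3.1(a), we have $b\equiv\beta$ and $\beta\beta_1\equiv1$ modulo $aW$, for some $\beta,\beta_1\in W^+$. Since $b\bar b\equiv1$, it follows that $\bar b\equiv\beta_1$. Thus $b,\bar b\in\mathcal B$, and in the same way $b_0,\bar b_0\in\mathcal B$.

Since $b\bar b_0\equiv e^{i\phi}$ and $\bar bb_0\equiv e^{-i\phi}$, we get $\sin\phi=g+a\rho$ with $g\in W^+$ and $\rho\in W$. In particular, $|\operatorname{Im}g|\le C|a|$ on $\mathbb R$. For each $N\ge1$ the function $g/k^N$ is square integrable, so it belongs to $H^2$ by Smirnov's theorem. Its real and imaginary parts therefore have equal $L^2$ norms. Consequently,

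$$\|k^{-N}\sin\phi\|_2\le2C\,\|k^{-N}a\|_2\le C_1^NN^{2N}.$$

For large $N$, integration over $N^{-3}\le k\le2N^{-3}$ shows that the left side is at least $(2e)^{-N}N^{3N-3/2}$. This is a contradiction.
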